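# Minimizing deformations of phase space and lower bounds for determinants of pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

*Résumé.* Melin et Sjöstrand ont majoré le déterminant d'un opérateur $h$-pseudodifférentiel analytique à l'aide d'une fonctionnelle $I(\Lambda)$, définie sur des déformations complexes de l'espace de phase. Nous montrons que ses points critiques sont des minima globaux. Pour $\Lambda$ donnée par un poids convexe, la majoration devient une égalité asymptotique, après une petite perturbation holomorphe générique du symbole, si et seulement si $\Lambda$ est un minimum.

*Abstract.* Melin and Sjöstrand bounded the determinant of an analytic $h$-pseudodifferential operator from above by means of a functional $I(\Lambda)$ of complex deformations of phase space. We show that its critical points are global minima. When $\Lambda$ is given by a convex weight, the bound becomes an asymptotic equality, after a small generic holomorphic perturbation of the symbol, if and only if $\Lambda$ is a minimum. This holds in every dimension and with no assumption on the zeros of the symbol. As an application, such perturbations obey the Weyl law precisely when $\{p,\bar p\}\equiv0$.

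## 0. Introduction.

A change of Hilbert space norm does not affect the determinant of an operator, but it does affect the estimates one can prove for it. Melin and Sjöstrand [MeSj1] obtained in this way one upper bound for each member of a family of complex deformations of phase space. This raises two questions. Is a critical deformation the best one? Does the best one give the true size of the determinant?

We work on the side of a Bargmann transform. For a real function $\Phi$ on $\mathbf C^n$, put
$$\xi_\Phi=\tfrac2i\partial_x\Phi,\qquad \rho_\Phi(x)=(x,\xi_\Phi(x)),\qquad \Lambda_\Phi=\rho_\Phi(\mathbf C^n).$$
The real phase space becomes $\Lambda_{\Phi_0}$, where $\Phi_0$ is a strictly plurisubharmonic quadratic form. Let $W\subset\mathbf C^n$ be a bounded open convex neighborhood of $0$. Let $p$ be holomorphic in the tube $T_W=\Lambda_{\Phi_0}+\{0\}\times W$, with $\|p-1\|_\nu<\infty$ for some $\nu>2n$, where $\|q\|_\nu=\sup_{T_W}\langle x\rangle^\nu|q|$.

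We call $\Phi$ a *weight* if $\Phi-\Phi_0\in C_b^\infty$, $\partial\bar\partial\Phi\ge1/C$, and $\xi_\Phi-\xi_{\Phi_0}$ stays in a compact subset of $W$. Then $\Lambda_\Phi$ is an IR-manifold with symplectic volume $\mu_\Phi=4^n\det(\partial\bar\partial\Phi)L(dx)$, where $L(dx)$ is the Lebesgue measure. With $p_\Phi=p\circ\rho_\Phi$, put
$$I(\Phi)=\int\log|p_\Phi|\,\mu_\Phi,\qquad D_h(p)=(2\pi h)^n\log|\det p^w(x,hD_x)|.$$
Theorem 3.6 of [MeSj1] states that
$$D_h(p)\le I(\Phi)+o(1),\qquad h\to0.\tag{0.1}$$
The first variation of $I$ is
$$\mathcal M_\Phi(f)=\int\{\arg p_\Phi,f\}\,\mu_\Phi=\int V_\Phi\cdot\nabla f\,L(dx),\qquad V_\Phi\in L^1,\tag{0.2}$$
and $\Phi$ is called *critical* if $\mathcal M_\Phi=0$. Under an additional regularity assumption, Theorem 7.1 of [MeSj1] shows that $I(\Phi_t)\ge I(\Phi)-C_N|t|^N$ for all $N$, along smooth deformations of a critical point. Our first result removes that assumption and the error term, and is global.

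**Theorem 0.1.** *If $\Phi$ is critical, then $I(\Psi)\ge I(\Phi)$ for every weight $\Psi$.*

The determinant can vanish, so a converse to (0.1) calls for some genericity. Fix a bounded open set $W'\supset\overline W$. Let $\mathcal A$ be the Hilbert space of holomorphic functions in $T_{W'}$ with $\int|q|^2e^{|x|^2}<\infty$. Let $q_\omega=\sum g_j\varphi_j$, where $(\varphi_j)$ is an orthonormal basis of $\mathcal A$ and the $g_j$ are independent standard complex Gaussians. By the mean value inequality, $\mathbf E\|q_\omega\|_\nu^2<\infty$. Fix $\delta_h>0$ with $\delta_h\to0$ and $h\log\delta_h\to0$. For $\delta_h=h$, the symbol $p+\delta_hq_\omega$ is just $p$ with a generic analytic lower order term.

We call a weight *convex* if $\nabla^2\Phi\ge1/C$. For $\Phi_0=|x|^2/2$ this includes all weights with $\sup\|\nabla^2(\Phi-\Phi_0)\|<1$, and hence all deformations that are $C^1$-close to the real phase space.

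**Theorem 0.2.** *For a convex weight $\Phi$ the following are equivalent. They all hold when $\Phi$ is critical.*

*(a) $\liminf_{t\to0+}t^{-1}(I(\Phi+tf)-I(\Phi))\ge0$ for every real $f\in C_0^\infty(\mathbf C^n)$.*

*(b) $I(\Psi)\ge I(\Phi)$ for every weight $\Psi$, including the weights attached to any other Bargmann transform.*

*(c) For every $\epsilon>0$ there are $s>0$ and entire symbols $q_h$, with $|q_h|\le e^{-s/h-|x|^2}$ in $T_{W'}$, such that $\liminf_{h\to0} D_h(p+q_h)\ge I(\Phi)-\epsilon$.*

*(d) $D_h(p+\delta_hq_\omega)\to I(\Phi)$ in probability.*

Condition (a) is one-sided because $I$ need not be differentiable ([MeSj1], Proposition 9.4). For $z\ne1$, put $p_z=(p-z)/(1-z)$ and $J(z)=\inf_\Psi I(\Psi,p_z)$. Let $\mathfrak n_h$ be $(2\pi h)^n$ times the counting measure of the eigenvalues of $(p+\delta_hq_\omega)^w$.

**Corollary 0.3.** *(i) Let $\Omega\subset\mathbf C\setminus\{1\}$ be open. Assume that for almost every $z\in\Omega$, (a) holds for $p_z$ at some convex weight. Then $\mathfrak n_h\to\frac1{2\pi}\Delta J$ weakly in $\Omega$, in probability.*

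*(ii) Take $\Phi_0$ convex. The Weyl law $\mathfrak n_h\to(p_{\Phi_0})_*\mu_{\Phi_0}$ holds in $\mathbf C\setminus\{1\}$, in probability, if and only if $\{p,\bar p\}\equiv0$ on the real phase space.*

The closest earlier work is [MeSj2]. There $n=2$, the zero set of $p$ is a nearly Lagrangian torus, and a Bohr–Sommerfeld rule shows that (0.1) is essentially optimal at a critical manifold, without any perturbation. Hager and Sjöstrand [HaSj] made the remainder quantitative on the real phase space. They also proved a matching lower bound for random perturbations that destroy analyticity, where the limit is $I(\Phi_0)$ whether or not this is the minimum. Sjöstrand [Sj] showed that the two resulting eigenvalue densities agree in the integrable case and differ generically. Recent results for one degree of freedom are in [DeLe], [Re], [KlOl]. Optimal weights are used in [HiSjVo] to count the exponentially small singular values of a $\bar\partial$ operator.

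One would like the limit in (d) to be $\inf I$ whether or not the infimum is attained. We do not prove this, nor the existence of minimizers, nor Theorem 0.2 for non-convex weights. Also, our manifolds are graphs, as in Theorem 3.6 of [MeSj1], while their Theorem 7.1 does not require this on compact sets.

For Theorem 0.1 we use the geodesics of Kähler geometry ([Se], [Do], [Ch]), with a fibre integral computation of the kind found in [BeBe]. Convexity of $I$ along holomorphic flows was already observed in [MeSj1]. For Theorem 0.2 we first reach $I(\Phi)-\epsilon\theta$ by finite rank perturbations whose entries decay like $e^{-\theta\,\mathrm{dist}/2h}$. This uses Gurvits' argument for stable polynomials [Gu] and a rescaling in the manner of Berman [Be]. The three lines theorem then gives a holomorphic perturbation, at the price of dividing the error by $\theta$.

The sections are:

1. Estimates for singular values.
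2. Global minimality of critical points.
3. The zero set and the first variation.
4. The number of small singular values.
5. Perturbations of finite rank.
6. Holomorphic perturbations.
7. End of the proofs.

## 1. Estimates for singular values.

For a weight $\Psi$ and an entire function $u$, put $\tilde u=|u|e^{-\Psi/h}$ and $\|u\|=\|\tilde u\|_{L^2}$. We have $\tilde u\le Ch^{-n/2}\|u\|$. The corresponding Hilbert space $H_\Psi$ is independent of $\Psi$ as a set, so determinants are independent of $\Psi$. Write $P=p^w(x,hD_x)$.

We take three facts from [MeSj1]. They, and the rest of this section, are uniform over bounded families of weights.

First, by (3.14) and (3.26) there, $P$ is given by a contour integral which yields, for every constant $z$,
$$\widetilde{(P-z)u}(x)\le Ch^{-n}\int e^{-\min(|x-y|,|x-y|^2)/Ch}\,|p(\rho(x,y))-z|\,\tilde u(y)\,L(dy).\tag{1.1}$$
Here $\rho(x,y)$ stays in a smaller tube and $|\rho(x,y)-\rho_\Psi(x)|\le C|x-y|$. The constants involve only two derivatives of $\Psi$ and the distance from $\Lambda_\Psi$ to $\partial T_W$.

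Second, by (3.68)–(3.70) there, the normalized reproducing kernels $b_y$ satisfy $\|\langle(\cdot-y)/\sqrt h\rangle^Nb_y\|=O_N(1)$. The Bergman density satisfies $B(y)L(dy)=(2\pi h)^{-n}(1+O(h))\mu_\Psi$.

Third, by section 4 there, $I$ is Lipschitz along smooth families $\Psi_t$, with derivative $\mathcal M_{\Psi_t}(\dot\Psi_t)$ almost everywhere, and $\|V_\Psi\|_{L^1}$ is locally bounded in finite dimensional families. Moreover $\mathrm{vol}\{|p_\Psi|\le t\}\le Ct^{1/m}$ for small $t$. Here $m\ge1$ bounds the order of vanishing of $p$ in a closed tube containing all our contours in its interior.

Schur's lemma and (1.1) give
$$\|\langle x\rangle^\nu(P-1)u\|\le C\|u\|,\qquad\|(P-1)u\|\le C\|\langle x\rangle^{-\nu}u\|.\tag{1.2}$$
Fix a large ball $\mathcal B=\{|x|\le R_0\}$ whose interior contains the $x$-projection of the zeros of $p$. If $\|Pu\|\le\|u\|/4$, then at least half of the mass of $\tilde u^2$ lies in $\mathcal B$. Let $E_t$ be the spectral subspace of $|P|$ for $[0,t]$. For $t\le1/4$ we get
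$$N_\Psi(t):=\dim E_t\le2\int_{\mathcal B}\ \sup_{u\in E_t,\ \|u\|=1}\tilde u(x)^2\,L(dx).\tag{1.3}$$
For $0<\tau<1$, put $L_\tau(P)=\mathrm{tr}\log\max(|P|,\tau)$.

**Lemma 1.1.** *(i) $\|Q\|_{\rm tr}\le Ch^{-n/2}\int\sup_{\|u\|=1}\widetilde{Qu}(x)\,L(dx)$. In particular $\|q^w\|_{\rm tr}\le Ch^{-n}\|q\|_\nu$.*

*(ii) $\log|\det(P+Q)|\le L_\tau(P)+\|Q\|_{\rm tr}/\tau$.*

*(iii) For fixed $\tau$, $(2\pi h)^nL_\tau(P)\to\int\log\max(|p_\Psi|,\tau)\,\mu_\Psi$. For fixed $k>0$, $(2\pi h)^nL_{h^k}(P)\to I(\Psi)$.*

**Proof.** (i) Write $Q=\int\langle\,\cdot\,,Q^*b_y\rangle b_y\,B(y)L(dy)$, and note that $\|Q^*b_y\|=B(y)^{-1/2}\sup_{\|u\|=1}\widetilde{Qu}(y)$.

(ii) Let $P=U|P|$ with $U$ unitary, and factor out $U\max(|P|,\tau)$. What remains is a contraction plus an operator $Q'$ with $\|Q'\|_{\rm tr}\le\|Q\|_{\rm tr}/\tau$. Its singular values are at most $1+s_j(Q')$.

(iii) By (1.1), $(P-p_\Psi(y))b_y$ and $(P-p_\Psi(y))^*b_y$ are $O(\sqrt h)$, while $(P-1)b_y$ and $(P-1)^*b_y$ are $O(\langle y\rangle^{-\nu})$. Computing traces with the $b_y$, we get
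$$(2\pi h)^n\,\mathrm{tr}\,F(P^*P)\to\int F(|p_\Psi|^2)\,\mu_\Psi$$
when $F(t)/(t-1)$ is a polynomial. Since $\|P^*P-1\|_{\rm tr}=O(h^{-n})$, the same holds when this quotient is continuous. This proves the first statement.

For a unit vector $u\in E_t$, (1.1) gives $|p_\Psi|\,\tilde u\le Ch^{-n/2}(t+\sqrt h)$. By (1.3), $N_\Psi(t)\le Ch^{-n}(t+\sqrt h)^{1/m}$. It remains to use $L_\tau-L_{h^k}=\int_{h^k}^\tau N_\Psi(t)\,dt/t$. #

In particular, for every weight $\Psi$,
$$D_h(p+q_h)\le I(\Psi)+o(1)\quad\text{if }\|q_h\|_\nu\to0.\tag{1.4}$$

Let $Z=p^{-1}(0)$ and $r(w)=\min(r_0,\mathrm{dist}(w,Z))$, with $r_0>0$ small. By Taylor's formula, for $w$ in our closed tube, the functions
$$w'\mapsto p(w+tw')\Big/\sum_{k\le m}t^k|\nabla^kp(w)|\tag{1.5}$$
form a relatively compact family as $t\to0$. Its limit points are non-zero polynomials of degree $\le m$. Taking $t=r(w)$ and applying Hurwitz' theorem, we obtain
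$$|p|\ge r^m/C,\qquad|\nabla^kp|\le C|p|\,r^{-k},\quad k\le m+1.\tag{1.6}$$

## 2. Global minimality of critical points.

We use the following theorem of Chen [Ch] (see also [ChToWe]). Let $(X,\omega_0)$ be a compact Kähler manifold, let $\varphi_0,\varphi_1$ be smooth Kähler potentials, and let $0<\eta\le1$. Then there is a smooth function $\varphi(\tau,x)$ of $t=\mathrm{Re}\,\tau\in[0,1]$ and $x\in X$, with boundary values $\varphi_0,\varphi_1$, such that
$$\omega=\omega_0+i\partial\bar\partial\varphi>0,\qquad\omega^{n+1}=\eta\,\omega_0^n\wedge i\,d\tau\wedge d\bar\tau.\tag{2.1}$$
Moreover $\varphi$, $\nabla\varphi$ and $\omega$ are bounded independently of $\eta$.

**Proof of Theorem 0.1.** Cut off $\Phi-\Phi_0$ and $\Psi-\Phi_0$ by a function $\chi(x/R)$, and extend them periodically with a much larger period. For large $R$ the results are weights, since $W$ is convex, and the two values of $I$ change by $o(1)$ as $R\to\infty$. The distribution $\mathcal M_\Phi$ is supported in $p_\Phi^{-1}(0)$ and depends only on $\Phi$ near that set, so it is unchanged. We may therefore assume that both differences are periodic.

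Apply Chen's theorem on the torus, with $\omega_0=i\partial\bar\partial\Phi_0$, and put $\Phi_t=\Phi_0+\varphi$. Equation (2.1) is invariant under translations in $x$. By the comparison principle, $\varphi(t,x+b)-\varphi(t,x)$ attains its maximum at $t=0$ or $t=1$. Letting $b\to0$, we see that $d_x\varphi$ stays in the convex hull of its boundary values. Hence every $\Phi_t$ is a weight.

Let $F(z)=\frac12\log\frac{|z|^2+\epsilon^2}{1+\epsilon^2}$, so that $F_{z\bar z}\ge0$. Write $p$ for $p(\rho_{\Phi_t}(x))$, viewed as a function of $(\tau,x)$, and put
$$\mathcal I(\tau)=\int_xF(p)\,\omega^n,$$
where $\int_x$ denotes fibre integration over $\mathbf C^n$. The decay of $p-1$ justifies Stokes' formula below.

We have $\bar\partial p=-2\iota_Y\omega$, where $Y=\sum p'_{\xi_j}\partial_{x_j}$ is tangent to the fibres. So $\bar\partial p\wedge\omega^n$ is a multiple of $\iota_Y\omega^{n+1}$, which has fibre degree $2n-1$. Consequently
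$$\int_xF_z\,\bar\partial p\wedge\omega^n=0,\qquad\bar\partial\mathcal I=\int_xF_{\bar z}\,d\bar p\wedge\omega^n.$$
Applying $d$, we get
$$i\partial\bar\partial\mathcal I=\int_xF_{z\bar z}\,\big(i\,\partial p\wedge\overline{\partial p}-i\,\overline{\bar\partial p}\wedge\bar\partial p\big)\wedge\omega^n\ge-C\int_xF_{z\bar z}\,|Y|_\omega^2\,\omega^{n+1}.$$
Since $\omega$ is bounded, (2.1) gives $\mathcal I''(t)\ge-C_\epsilon\eta$.

The function $f=\partial_t\varphi|_{t=0}$ has a gradient which is bounded independently of $\eta$, again because $\omega$ is bounded. By formula (4.23) of [MeSj1] and the identity $\mathcal M_\Phi(f)=0$, the number $\mathcal I'(0)$ is a constant times
$$\int\frac{|p_\Phi|^2}{|p_\Phi|^2+\epsilon^2}\,V_\Phi\cdot\nabla f\,L(dx)=-\int\frac{\epsilon^2}{|p_\Phi|^2+\epsilon^2}\,V_\Phi\cdot\nabla f\,L(dx).$$
This tends to $0$ with $\epsilon$, uniformly in $\eta$. In the inequality $\mathcal I(1)-\mathcal I(0)\ge\mathcal I'(0)-C_\epsilon\eta$, let first $\eta\to0$ and then $\epsilon\to0$. #

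## 3. The zero set and the first variation.

Fix a weight $\Phi$. Write $r(x)=r(\rho_\Phi(x))$ and $\Sigma=p_\Phi^{-1}(0)$. Let $\mathcal H$ be the Hausdorff measure of dimension $2n-1$.

**Lemma 3.1.** *There is $C_0$ such that $\mathrm{vol}\{r\le t\}\le C_0t$ for $t<r_0$, and such that for every compact $K\subset\Sigma$,*
$$\limsup_{t\to0}t^{-1}\mathrm{vol}\{x;\ r(x)\le t,\ \mathrm{dist}(x,K)>C_0t\}\le C_0\,\mathcal H(\Sigma\setminus K).$$
*In particular, $\mathcal H(\Sigma)<\infty$.*

**Proof.** We work near a zero $x_0$ of order $m_0$. Choose finitely many directions $v_j$ with $\partial_{v_j}^{m_0}p_\Phi(x_0)\neq0$, such that no non-zero homogeneous polynomial of degree $\le m$ vanishes at all of them. By Malgrange's preparation theorem, on each nearby line parallel to $v_j$, $p_\Phi$ is a smooth non-vanishing factor times a monic polynomial of degree $m_0$.

If $r(x)\le t$ and $t$ is small, then for some $j$,
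$$\sum_{k=1}^mt^k|\partial_{v_j}^kp_\Phi(x)|\ge|p_\Phi(x)|/C.$$
Otherwise some limit in (1.5) would have a zero and yet be a non-zero constant on a tangent space of $\Lambda_\Phi$, which is maximally totally real. It follows that one of the complex roots on the $v_j$-line through $x$ is within $O(t)$ of $x$. Each line thus contributes a length $O(t)$, which gives the first estimate.

Consider a line which does not meet $\Sigma\setminus K$. For small $t$, the only roots that matter on it are real, and hence belong to $K$. The remaining lines have measure at most $\mathcal H(\Sigma\setminus K)$. The second estimate follows by dominated convergence. #

Call a zero of order $k$ *flat* if the leading Taylor form of $p_\Phi$ there is $c\ell^k$, with $\ell$ real and linear. At any zero of order $k$, consider the differentials of the real and imaginary parts of the derivatives of order $k-1$ of $p_\Phi$.

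If they span a space of dimension at least 2, the nearby zeros of order $k$ lie in a submanifold of codimension 2. If they span a line, the zero is flat, the nearby zeros of order $k$ lie in a smooth hypersurface, and $\ell$ is conormal to that hypersurface at each flat zero of order $k$.

Hence, up to a set of arbitrarily small $\mathcal H$-measure, $\Sigma$ is a finite disjoint union of compact sets $K_i$ with the following properties. Near $K_i$ there are symplectic coordinates $(y_1,y')$. The set $K_i$ lies in $\{y_1=0\}$ and consists of flat zeros of a fixed order $k$, with $\ell=dy_1$. The Hamilton field $X=H_{y_1}$ is one of the coordinate fields in $y'$.

Put $e=X/|X|$ and $d\lambda=\pi k|X|\,dy'$ on $K_i$. Apart from the sign of $e$, which we fix measurably, these do not depend on the choices. They define a unit vector field and a finite measure $\lambda\le C\mathcal H$ on $\Sigma$. For measurable $\vartheta$ with $|\vartheta|\le1$, put
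$$\mathcal M^\vartheta(f)=\mathcal M_\Phi(f)+\int\vartheta\,e\cdot\nabla f\,d\lambda.$$
We use the norm $\|\mathcal M\|_*=\sup\{|\mathcal M(f)|;\ f\in C_0^\infty,\ |\nabla f|\le1\}$.

Let $\chi\in C_0^\infty$ be equal to 1 near $\mathcal B$. For real $g\in C_0^\infty$ and $a\in\mathbf C^n$ with $|a|\le1$, put
$$\phi_a=g+\chi\,\mathrm{Re}(ia\cdot x).$$
Let $\mathrm{Av}$ denote the average over $a$. The function $\Theta(t)=\mathrm{Av}\,\mathrm{sgn}(t+\mathrm{Re}\,a_1)$ is continuous and restricts to a homeomorphism of $[-1,1]$. Put $\vartheta_g=\Theta(e\cdot\nabla g)$ and
$$U_\theta=\{(x,\xi);\ x\in\mathcal B,\ |\xi-\xi_\Phi(x)|\le C_g\theta\},$$
with $C_g$ large.

**Proposition 3.2.** *For fixed $g$ and $\theta\to0$:*

*(i) $\|\mathrm{Av}\,\mathcal M_{\Phi+\theta\phi_a}-\mathcal M^{\vartheta_g}\|_*\to0$.*

*(ii) $Z\cap U_\theta$ has $(4n-2)$-dimensional volume $O(\theta^{2n-1})$. For each $\eta>0$, the part where the unit conormal of $Z$ has distance $\ge\eta$ from the complex multiples of the forms that are real on $T_{\rho_\Phi(x)}\Lambda_\Phi$ has volume $o(\theta^{2n-1})$.*

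**Proof.** Constants may depend on $g$. Let $\bar V=\mathrm{Av}\,V_{\Phi+\theta\phi_a}$ and fix a large $L$. The vector $V_\Psi(x)$ is a real-linear function of $(\nabla p/p)(\rho_\Psi(x))$, with coefficients that are polynomials in $\nabla^2\Psi(x)$.

Where $r\ge L\theta$, (1.6) gives $|\bar V-V_\Phi|\le C\theta r^{-2}$, and this difference vanishes outside a bounded set. By Lemma 3.1, its integral over this region is $O(1/L)+o(1)$. No point of $Z\cap U_\theta$ lies above the region. The integral of $|V_\Phi|$ over any set of volume $O(\theta)$ tends to $0$.

When holomorphic functions converge to a non-zero limit, the logarithms of their moduli converge in $W^{1,1}_{\rm loc}$, and their zero currents converge weakly. For $x\in\mathcal B$, the map $a\mapsto\xi_{\Phi+\theta\phi_a}(x)$ parametrizes a ball of radius $\theta$. So (1.5) shows that over any ball of radius $\theta$ in $\mathcal B$,
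$$\int|\bar V|\le C\theta^{2n-1},\qquad\mathrm{vol}(Z\cap U_\theta)\le C\theta^{4n-2}.\tag{3.1}$$
Together with Lemma 3.1, this proves the first part of (ii).

Choose the $K_i$ with $\mathcal H(\Sigma\setminus\bigcup K_i)\le L^{-2}$. For $T$ large, depending on $L$, consider the slabs
$$\{|y_1|\le T\theta,\ \mathrm{dist}(y',K_i)\le T\theta\}.$$
By Lemma 3.1, the part of $\{r\le L\theta\}$ outside the slabs is covered by $O(\theta^{1-2n}/L)$ balls of radius $\theta$. By (3.1), these contribute $O(1/L)$ to $\int|\bar V|$ and $O(\theta^{2n-1}/L)$ to the volume of $Z\cap U_\theta$.

The slabs are covered by $O(\theta^{1-2n})$ balls of radius $O(\theta)$, centered at points $x_0\in K_i$. Uniformly in $x_0$,
$$\theta^{-k}p(\rho_\Phi(x_0)+\theta w)\to c\,\ell(w)^k,$$
where $|c|\ge1/C$ and $\ell$ is the complex linear extension of $dy_1$. Evaluating the positive currents $i\partial\bar\partial\log|p|$ on vectors in $\ker\ell$, we see that the conormal of $Z$ tends to $\mathbf C\ell$ in measure. Since $L$ is arbitrary, (ii) follows.

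The same convergence shows that on the slabs, $\bar V\,L(dx)$ differs by $o(1)$ in total mass from $\theta^{-1}w(y',y_1/\theta)X\,dy$. Here
$$w(y',t)=k\,\mathrm{Av}\,\mathrm{Im}\frac1{t+z_a},\qquad z_a=\ell\big(0,\tfrac2i\partial\phi_a\big),\qquad\mathrm{Im}\,z_a=-X\phi_a.$$
The function $w$ is bounded and continuous, $\int|w|\,dt\le\pi k$, and $\int w\,dt=\pi k\,\Theta(X g/|X|)$. Restricting $y'$ to $K_i$ costs another $o(1)$.

Finally, approximate $1_{K_i}(y')1_{|t|\le T}\,w$ in $L^1$ by a function in $C_0^\infty$, and integrate by parts along $X$. We find that, uniformly for $|\nabla f|\le1$,
$$\int_{y'\in K_i,\,|y_1|\le T\theta}\theta^{-1}w\,Xf\,dy-\int_{K_i}\Big(\int_{-T}^Tw\,dt\Big)Xf(0,y')\,dy'\to0.$$
Letting $T\to\infty$ and then $L\to\infty$ gives (i). #

Put $\bar I(\theta)=\mathrm{Av}\,I(\Phi+\theta\phi_a)$. Since $\nabla p/p\in L^1_{\rm loc}(T_W)$, averages over $a$ of first variations depend continuously on parameters when $\theta>0$. In particular, $\bar I'(\theta)=\mathrm{Av}\,\mathcal M_{\Phi+\theta\phi_a}(\phi_a)$. The function $u(\theta)=(\bar I(\theta)-I(\Phi))/\theta$ is bounded, so $\limsup_{\theta\to0}(-\theta u'(\theta))\ge0$. In other words,
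$$\limsup_{\theta\to0}\theta^{-1}\big(\bar I(\theta)-\theta\bar I'(\theta)-I(\Phi)\big)\ge0.\tag{3.2}$$

**Proposition 3.3.** *If (a) holds, then for every $\epsilon>0$ there is $g$ with $\|\mathcal M^{\vartheta_g}\|_*\le\epsilon$.*

**Proof.** Given $f\in C_0^\infty$, take $g=jf$ with $j$ large. Integrating $\bar I'$ and using Proposition 3.2, we get
$$\bar I(\theta)-I(\Phi)=j\theta\,\mathcal M^{\vartheta_g}(f)+O(\theta).$$
We also have $\bar I(\theta)=I(\Phi+\theta jf)+O(\theta)$. For $\theta$ small enough, both constants are independent of $j$. So (a) gives $\mathcal M^{\vartheta_g}(f)\ge-C/j$, and therefore $\sup_\vartheta\mathcal M^\vartheta(f)\ge0$ for every $f$.

The $\mathcal M^\vartheta$ form a convex, weakly compact set of distributions. By the Hahn–Banach theorem, $\mathcal M^{\vartheta_*}=0$ for some $\vartheta_*$.

Near each $K_i$, we can prescribe $Xg$ to be any smooth function, by integrating along $X$. Since the $K_i$ are disjoint, we can thus make $e\cdot\nabla g$ as close as we like to $\Theta^{-1}(\vartheta_*)$ in $\lambda$-measure. It remains to note that $\|\mathcal M^{\vartheta_g}\|_*\le\int|\vartheta_g-\vartheta_*|\,d\lambda$. #

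## 4. The number of small singular values.

**Proposition 4.1.** *Fix $g$ and $\epsilon>0$. If $\theta$ is small enough, then for every real $f\in C_0^\infty$ and all sufficiently small $t>0$, the weights $\Psi_a=\Phi+(1-t)\theta\phi_a+tf$ satisfy*
$$\limsup_{h\to0}h^{n-1}\,\mathrm{Av}\,N_{\Psi_a}(h^{m+1})\le\epsilon/\theta.$$

**Proof.** For small $t$ we have $\|\Psi_a-\Phi\|_{C^2}=O(\theta)$. The map $(x,a)\mapsto w=\rho_{\Psi_a}(x)$, $x\in\mathcal B$, is injective into $U_\theta$, with Jacobian $((1-t)\theta)^{2n}$. Put
$$\mathcal N_h(w)=h^n\sup\tilde u(x)^2,$$
where the supremum is over the unit vectors of $E_{h^{m+1}}\subset H_{\Psi_a}$. By (1.3), it suffices to show that $\limsup h^{-1}\int\mathcal N_h\,L(dw)$ is at most a small multiple of $\theta^{2n-1}$.

*A uniform bound.* Let $u$ be such a unit vector, let $U=h^{n/2}\tilde u\le C$, and write $r=r(\rho_{\Psi_a}(x))$. Use (1.1) with $z=p_{\Psi_a}(x)$, together with (1.6) and Taylor's formula. Where $r\ge\sqrt h$, we get
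$$U(x)\le Ch+C\frac{\sqrt h}r\int h^{-n}e^{-|x-y|/C\sqrt h}\,U(y)\,L(dy).$$
Since $r$ is a Lipschitz function, two applications of this inequality give
$$\mathcal N_h\le C(1+r/\sqrt h)^{-4}.\tag{4.1}$$

*Points with an almost real conormal.* Given $L$ and $\epsilon_1$, we claim that there is $\eta>0$ with the following property. Let $\theta<\eta$, and let $w_0\in U_\theta$ be a regular point of $Z$ outside the set described in Proposition 3.2 (ii). If $w_h\to w_0$ and $r(w_h)\le L\sqrt h$, then $\limsup\mathcal N_h(w_h)\le\epsilon_1$.

To see this, write $w_h=(x_h,\xi_h)$, take extremal vectors $u_h$, and put
$$v_h(z)=h^{n/2}u_h(x_h+\sqrt hz)\exp\big(-(\Psi_a(x_h)+i\sqrt h\,\xi_h\cdot z)/h\big).$$
A subsequence converges locally uniformly to an entire function $v$ with $\int|v|^2e^{-2\Psi_2}\le1$. Here $\Psi_2$ is the quadratic Taylor form of the limiting weight at $\lim x_h$.

If $k$ is the multiplicity of $p$ along $Z$ at $w_0$, we may also assume that $h^{-k/2}p(w_h+\sqrt h\,\cdot)\to c'(c+\ell)^k$. Here $c'\ne0$, $|c|\le L$, and $\ell$ is the unit conormal at $w_0$. The decay of the kernel in (1.1) lets us pass to the limit in the contour integral for $Pu_h$. Since $\|Pu_h\|\le h^{m+1}$, we get
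$$(c+\ell(z,D_z))^mv=0.$$

If the claim were false, we could let $\eta\to0$ and use Montel's theorem once more. We would obtain such a $v$ with $|v(0)|^2\ge\epsilon_1$, where now $\ell$ is a non-zero multiple of a form which is real on $\Lambda_{\Psi_2}$. A Bargmann transform turns $\ell(z,D_z)$ into a multiple of multiplication by $x_1$ on $L^2(\mathbf R^n)$. Hence $v=0$, a contradiction.

*Conclusion.* By Lelong's inequality, a ball of radius $s$ centered on $Z$ contains a part of $Z$ of volume $\ge s^{4n-2}/C$. By a covering argument, for compact $F$ the ratio $s^{-2}\mathrm{vol}\{w\in F;\ r(w)\le s\}$ is bounded, and its upper limit as $s\to0$ is at most $C\,\mathrm{vol}(Z\cap F)$.

Let $Z_1$ be the compact set of points in $Z\cap U_\theta$ that are singular or belong to the set in Proposition 3.2 (ii). Use (4.1) on dyadic shells where $r\ge L\sqrt h$. Where $r\le L\sqrt h$, use (4.1) in a small neighborhood of $Z_1$, and the claim outside it. We get
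$$\limsup h^{-1}\int\mathcal N_h\,L(dw)\le C(L^{-2}+\epsilon_1L^2)\,\mathrm{vol}(Z\cap U_\theta)+CL^2\,\mathrm{vol}(Z_1).$$
Choose $L$, then $\epsilon_1$, then $\theta$, and apply Proposition 3.2 (ii). #

## 5. Perturbations of finite rank.

From now on $\Phi$ is convex. Then so are $\Phi_0$ and all weights that are $C^2$-close to $\Phi$. Put
$$e_\xi(x)=e^{ix\cdot\xi/h},\qquad\Psi^*(\xi)=\sup_x\big(\mathrm{Re}(ix\cdot\xi)-\Psi(x)\big).$$
Let $\mathcal Y$ be the set of points of the lattice $h^{n+2}\mathbf Z^{2n}$ in $\{|y|\le R_0+2\}$. For $Y,Y'\subset\mathcal Y$ of the same cardinality, put
$$\Delta(Y,Y')=\det P\cdot\det\big[(P^{-1}e_{\xi_\Phi(y')})(y)\big]_{y\in Y,\,y'\in Y'}.$$
For any bijection $\pi:Y\to Y'$, this is, up to sign, the coefficient of $\prod t_y$ in the determinant of
$$u\mapsto Pu+\sum_{y\in Y} t_y\,u(y)\,e_{\xi_\Phi(\pi y)}.$$
So it extends continuously to non-invertible $P$. By this continuity, we may assume in the arguments below that $P$ is invertible.

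For real functions $\alpha(x)$ and $\beta(\xi)$, put
$$G(\alpha,\beta)=\sum_{Y,Y'}|\Delta(Y,Y')|^2\exp\Big(-\frac2h\sum_Y\alpha(y)-\frac2h\sum_{Y'}\beta(\xi_\Phi(y'))\Big),\qquad\Gamma=\tfrac12(2\pi h)^n\log G.$$
The function $\Gamma$ is convex and non-increasing in $(\alpha,\beta)$. It is unchanged when a constant is added to $\alpha$ and subtracted from $\beta$.

**Lemma 5.1.** *For fixed $s>0$, and uniformly for $\Psi$ in a bounded family of weights $C^2$-close to $\Phi$,*
$$I(\Psi)-Csh^{n-1}N_\Psi(h^{m+1})-o(1)\le\Gamma(\Psi,\Psi^*+s)\le I(\Psi)+o(1).$$

**Proof.** We work in $H_\Psi$. Put $\hat e_\xi=e^{-\Psi^*(\xi)/h}e_\xi$ and define
$$\mathcal Su=(u(y)e^{-\Psi(y)/h})_{y\in\mathcal Y},\qquad\mathcal Ec=\sum_{y\in\mathcal Y} c_y\,\hat e_{\xi_\Phi(y)}.$$
Both operators have norm at most $h^{-C}$. With $M=\mathcal SP^{-1}\mathcal E$, the Cauchy–Binet formula gives
$$G(\Psi,\Psi^*+s)=|\det P|^2\det(1+e^{-2s/h}M^*M).\tag{5.1}$$

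Let $\|u\|=1$. If $\|Pu\|\le h$, then $\tilde u\ge1/C$ somewhere in $\mathcal B$. Since $\tilde u$ has Lipschitz constant $O(h^{-n/2-1})$ near $\mathcal B$, we get $\|\mathcal Su\|\ge1/C$.

Suppose instead that $\|P^*u\|\le h$. We use the reproducing formula for convex weights [BeAn],
$$u(x)=(2\pi h)^{-n}\int e^{i(x-y)\cdot\xi_\Psi(y)/h}u(y)\,\mu_\Psi(dy).$$
It expresses the identity operator by means of the contour $\xi=\xi_\Psi(y)$. Its reduced kernel is $O(h^{-n}e^{-|x-y|^2/Ch})$.

Write $u=u_1+u_2$, according to whether $y\in\mathcal B$ or not. Then $\|u_2\|\le C$, and by (1.2), $\|(P-1)u_2\|\le1/4$ if $R_0$ was chosen large enough. Hence $|\langle u_2,u\rangle|\le1/2$ and $|\langle u_1,u\rangle|\ge1/2$. It follows that $|\langle\hat e_{\xi_\Psi(y)},u\rangle|\ge h^n/C$ for some $y\in\mathcal B$. Moving to a nearby lattice value of $\xi$, we get $\|\mathcal E^*u\|\ge h^C$.

Let $\sigma_1\le\sigma_2\le\dots$ be the min-max values of $|P|$. Clearly $s_j(M)\le h^{-2C}/\sigma_j$. Let $F$ be the spectral subspace of $|P^*|$ for $[0,h]$, with orthogonal projection $\Pi_F$. We have just seen that $\Pi_F\mathcal E$ has a right inverse $\mathcal R$ of norm at most $h^{-C}$. Then
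$$M\mathcal R=\mathcal SP^{-1}|_F+O(h^{-3C-1}),$$
and so $s_j(M)\ge h^{2C}/\sigma_j-O(h^{-2C-1})$ when $\sigma_j\le h$.

Inserting these bounds in (5.1), we obtain for small $h$, with $\tau=e^{-2s/h}$,
$$L_\tau(P)\le\tfrac12\log G\le L_h(P)+o(1).$$
Since $L_\tau(P)\ge L_{h^{m+1}}(P)-2sh^{-1}N_\Psi(h^{m+1})$, the result follows from Lemma 1.1. #

Put $\Gamma_s(f)=\Gamma(\Phi+f,\ \Phi^*-f\circ\xi_\Phi^{-1}+s)$. Let $\mathcal F_\theta$ be the set of real functions on $\mathcal Y$ with $|f(y)-f(y')|\le\theta|y-y'|+2\theta^2$.

**Proposition 5.2.** *Assume (a). For every $\epsilon>0$ there are arbitrarily small $\theta>0$ such that*
$$\liminf_{h\to0}\ \inf_{f\in\mathcal F_\theta}\Gamma_{4\theta^2}(f)\ge I(\Phi)-6\epsilon\theta.$$

**Proof.** Choose $g$ by Proposition 3.3. Then choose $\theta$ so small that $\|\mathrm{Av}\,\mathcal M_{\Phi+\theta\phi_a}\|_*\le2\epsilon$, and such that the quotient in (3.2) is $\ge-\epsilon$.

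Up to a constant, each element of $\mathcal F_\theta$ is within $3\theta^2$ of a member of a finite, $h$-independent set of functions $f\in C_0^\infty$ with $|\nabla f|\le2\theta$. By monotonicity, it suffices to estimate $\Gamma_{10\theta^2}(f)$ for one such $f$.

Put $\Phi_a=\Phi+\theta\phi_a$, $\beta=\Phi^*-f\circ\xi_\Phi^{-1}+10\theta^2$, and
$$\Psi_a=(1-t)\Phi_a+t(\Phi+f).$$
If $\xi=\xi_\Phi(y)=\xi_{\Phi_a}(x)$, then $|x-y|\le C_g\theta$. Testing the supremum that defines $\Psi_a^*(\xi)$ at this point $x$, we get
$$(1-t)\Phi_a^*(\xi)+t\beta(\xi)-\Psi_a^*(\xi)\le t\big(\Phi(x)-\Phi(y)-d\Phi(y)(x-y)+f(x)-f(y)+10\theta^2\big)\le C_gt\theta^2.$$
By convexity and monotonicity, with a new $C_g$,
$$\Gamma(\Psi_a,\Psi_a^*+C_gt\theta^2)\le(1-t)\,\Gamma(\Phi_a,\Phi_a^*+t\theta^2)+t\,\Gamma_{10\theta^2}(f).$$
Lemma 5.1 now gives, for fixed small $t$,
$$\Gamma_{10\theta^2}(f)\ge I(\Phi_a)+\frac{I(\Psi_a)-I(\Phi_a)}t-C_g\theta^2h^{n-1}N_{\Psi_a}(h^{m+1})-o(1).$$

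Average over $a$, let $h\to0$, and then let $t\to0$. By Proposition 4.1, the term with $N_{\Psi_a}$ costs at most $\epsilon\theta$, provided that $\theta$ was chosen small enough. Therefore
$$\liminf_{h\to0}\Gamma_{10\theta^2}(f)\ge\bar I(\theta)-\theta\bar I'(\theta)+\mathrm{Av}\,\mathcal M_{\Phi_a}(f)-\epsilon\theta\ge I(\Phi)-6\epsilon\theta.\qquad\#$$

Call a polynomial *stable* if it is identically zero, or has no zeros when all the variables lie in the open upper half-plane. The next lemma is a weak form of Gurvits' inequality [Gu], with his proof.

**Lemma 5.3.** *Let $\mathcal P(X_1,\dots,X_N)$ be stable, of degree $\le d$, with non-negative coefficients. Then the coefficient of $X^\kappa$ is at least $(d+1)^{-N}\inf_{X>0}\mathcal P(X)/X^\kappa$.*

**Proof.** Stability is preserved by differentiation (Gauss–Lucas) and by giving a real value to a variable (Hurwitz). For fixed positive $X_1,\dots,X_{N-1}$, the polynomial $\sum a_kX_N^k$ therefore has real roots. So $(a_k)$ is log-concave with no internal zeros.

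If $a_k>0$, the $k$-th term is the largest one for some $X_N>0$, and hence $\inf_{X_N}\mathcal P/X_N^k\le(d+1)a_k$. If $a_k=0$, this infimum is $0$. As a polynomial in the other variables, $a_k$ is again stable, and we iterate. #

For $y,y'\in\mathcal Y$ and $\xi'=\xi_\Phi(y')$, define
$$K_{y,y'}u=e^{-(\Phi(y)+\Phi^*(\xi'))/h}\,u(y)\,e_{\xi'}.$$

**Proposition 5.4.** *For fixed $\theta$ and small $h$, there are a bijection $\pi:Y\to Y'$ between subsets of $\mathcal Y$ and numbers $t_y$, with $|t_y|=e^{-\theta(\theta+|y-\pi y|)/2h}$, such that*
$$(2\pi h)^n\log\Big|\det\Big(P+\sum_{y\in Y}t_yK_{y,\pi y}\Big)\Big|\ge\inf_{\mathcal F_\theta}\Gamma_{4\theta^2}-o(1).$$

**Proof.** Divide the ball $\{|y|\le R_0+2\}$ into $N$ cells of diameter $\le\theta$, independently of $h$. Choose a point in each cell, and let $d_{ij}>0$ be the mutual distances of these points.

Let $f$ be equal to $f_i$ on the $i$-th cell, and put $X_i=e^{-2f_i/h}$. Let $X$ also denote the corresponding diagonal matrix on $\mathcal Y$. Let $G(X)$ be the sum appearing in $\Gamma_{4\theta^2}(f)$. As in (5.1), for a fixed matrix $M$,
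$$G(X)\det X=|\det P|^2\det(X+M^*XM).$$
This polynomial is stable, since $\mathrm{Im}(X+M^*XM)>0$ when $\mathrm{Im}\,X>0$. With $D=\#\mathcal Y$, put
$$T(X)=\prod_{i\ne j}\big(1+e^{-2\theta d_{ij}/h}X_i/X_j\big)^D.$$
Then $GT$ is a stable polynomial divided by a monomial, and its degree is $O(h^{-C})$. By Lemma 5.3, its constant term is at least $h^C\inf_{X>0}GT$, where $C$ may depend on $\theta$.

We first estimate this infimum. Let $\varepsilon=\max_{i,j}(f_j-f_i-\theta d_{ij})\ge0$ and $f_i'=\min_j(f_j+\theta d_{ij})$. Then $f'\in\mathcal F_\theta$ and $0\le f-f'\le\varepsilon$. Replacing $f'$ by $f$ reduces each term of $G$ by a factor of at most $e^{2D\varepsilon/h}$, while $T\ge e^{2D\varepsilon/h}$. Hence
$$\inf GT\ge\inf_{\mathcal F_\theta}G.$$

We next estimate the constant term from above. A term of $G$, indexed by $(Y,Y')$, is paired with the monomials $\prod(X_i/X_j)^{k_{ij}}$ for which the integer flow $(k_{ij})$ balances the numbers of points of $Y$ and $Y'$ in each cell. There are at most $(D+1)^{N^2}$ flows. For small $h$, each has weight at most $\exp(-\theta\sum k_{ij}d_{ij}/h)$, because $D\le e^{\theta d_{ij}/h}$. Decomposing the flow into paths, we find a bijection $\pi:Y\to Y'$ with
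$$\sum k_{ij}d_{ij}\ge\sum_{y\in Y}(|y-\pi y|-2\theta).$$

There are at most $D^{2k}$ pairs $(Y,Y')$ of cardinality $k$, and each carries the factor $e^{-8\theta^2k/h}$. Half of this exponent suffices to sum over all pairs. So the constant term is at most
$$h^{-C}\max_{Y,Y',\pi}|\hat\Delta(Y,Y')|^2\prod_{y\in Y}e^{-\theta(2\theta+|y-\pi y|)/h},$$
where $\hat\Delta(Y,Y')$ is the coefficient of $\prod t_y$ in $\det(P+\sum t_yK_{y,\pi y})$. Cauchy's inequality in the variables $t_y$ completes the proof. #

## 6. Holomorphic perturbations.

The symbol of $K_{y,y'}$ is entire, but it is exponentially large in the tube. We need approximations that are cheaper. In this section $c$ and $C$ are independent of $\theta$, and $h$ is small depending on $\theta$.

**Lemma 6.1.** *Let $K=K_{y,y'}$ and $\varrho\ge\theta+|y-y'|$. There is an operator $A_\varrho$, with entire Weyl symbol $a_\varrho$, such that*
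$$\|A_\varrho-K\|_{\rm tr}\le h^{-C}e^{-c\varrho^2/h}\ \text{ in }H_\Phi,\qquad|a_\varrho|\le h^{-C}e^{C\varrho/h-|x|^2}\ \text{ in }T_{W'}.$$
*We have $A_\varrho=K$ when $\varrho$ exceeds a fixed constant $\varrho_*>0$.*

**Proof.** A translation and a conjugation by $e_{\xi_\Phi(y')}$ only translate the symbols by a bounded amount. So we may assume that $y'=0$, $\Phi(0)=0$ and $d\Phi(0)=0$, and that $Ku$ is the constant function $e^{-\Phi(y)/h}u(y)$.

Write $\Phi=\Phi_2+\psi$, where $\Phi_2$ is a positive definite quadratic form and $|\nabla\psi(x)|\le C|x|^2$. For $\varrho\le\varrho_*$, put
$$B_\varrho u(x)=\frac{e^{-\Phi(y)/h}}{(2\pi h)^n}\int_{|v+y|\le\varrho}e^{i\xi_{\Phi_2}(v)\cdot(x-v-y)/h}u(x-v)\,\mu_{\Phi_2}(dv).$$
Let $\tilde u\le1$. After multiplication by $e^{-(\Phi(x)+\Phi(y))/h}$, the integrand is bounded, for all $v$, by
$$\exp\tfrac1h\big(-\Phi_2(v+y)+\psi(x-v)-\psi(x)-\psi(y)\big).\tag{6.1}$$

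Assume first that $|x|\le c_0\sqrt\varrho$. Put $z=x-v$, and let $\mathcal L$ be the Levi form of $\Phi_2$. The integrand equals $e^{-2\mathcal L(z-y)/h}$ times a holomorphic function of $z$ whose value at $z=y$ is $u(y)$.

Enlarge the domain of integration to an ellipsoid $\mathcal L(z-y)\le C(|x|+\varrho)^2$. By the mean value property, we then get $Ku$ with a relative error $O(e^{-\varrho^2/h})$. In the added region, $|v+y|\ge\varrho$ and $|z|\le Cc_0\sqrt\varrho$. Hence
$$|\psi(z)-\psi(x)|\le Cc_0^2\varrho\,|v+y|,\qquad|\psi(y)|\le C\varrho^3.$$
If $c_0$ and then $\varrho_*$ are small, (6.1) is at most $e^{-c\varrho^2/h}$ in that region. So
$$\widetilde{(B_\varrho-K)u}(x)\le h^{-C}e^{-c\varrho^2/h},\qquad|x|\le c_0\sqrt\varrho.\tag{6.2}$$
For the remaining $x$, (6.1) and $\widetilde{Ku}\le1$ give directly
$$\widetilde{(B_\varrho-K)u}(x)\le h^{-C}e^{C\varrho|x|^2/h},\qquad|x|\ge c_0\sqrt\varrho.\tag{6.3}$$

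Put $A_\varrho u(x)=B_\varrho u(\gamma x)$ with $\gamma=1-C_1\varrho$, where $C_1$ is large and $\varrho_*$ is so small that $\gamma\ge1/2$. The dilation does not change the constant $Ku$. By convexity,
$$\Phi(x)-\Phi(\gamma x)\ge cC_1\varrho|x|^2.$$
Combining this with (6.2) and (6.3), we get for all $x$
$$\widetilde{(A_\varrho-K)u}(x)\le h^{-C}e^{-c\varrho^2/h-\varrho|x|^2/h}.$$
The trace norm estimate follows from Lemma 1.1 (i).

For $0\le\gamma<1$, the operator $u\mapsto e^{i\zeta\cdot x/h}u(\gamma x+b)$ has the Weyl symbol
$$\Big(\frac2{1+\gamma}\Big)^n\exp\frac ih\big(\zeta\cdot(x+t/2)-t\cdot\xi\big),\qquad t=\frac{2((1-\gamma)x-b)}{1+\gamma}.$$
This is checked by inserting the symbol in the defining integral and using the mean value property.

The operator $A_\varrho$ is a superposition of such operators, with $|\zeta|+|b|\le C\varrho$ and total coefficient at most $h^{-C}e^{C\varrho^2/h}$. In the tube, we have $|\xi|\le C\langle x\rangle$ and
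$$\mathrm{Re}(ix\cdot\xi)=2\Phi_0(x)+O(\langle x\rangle)\ge c|x|^2-C.$$
Hence $|a_\varrho|\le h^{-C}e^{\varrho(C-c|x|^2)/h}$. The choice $\gamma=0$, $\zeta=0$, $b=y$ gives the bound $Ce^{(C-c|x|^2)/h}$ for the symbol of $K$, which covers the case $\varrho>\varrho_*$. #

**Proof that (a) implies (c).** Let $\epsilon>0$, and take $\theta\le1$ from Proposition 5.2. Proposition 5.4 gives $Q=\sum t_yK_{y,\pi y}$ with
$$(2\pi h)^n\log|\det(P+Q)|\ge I(\Phi)-6\epsilon\theta-o(1).\tag{6.4}$$
For $y\in Y$, put $\varrho_{y,j}=2^j(\theta+|y-\pi y|)$. Apply Lemma 6.1 to $K_{y,\pi y}$, and define
$$K_y^0=A_{\varrho_{y,0}},\qquad K_y^j=A_{\varrho_{y,j}}-A_{\varrho_{y,j-1}},\quad j\ge1.$$
These operators have the sum $K_{y,\pi y}$, and only $O(1+\log(1/\theta))$ of them are non-zero. We have
$$\|K_y^0\|_{\rm tr}\le h^{-C},\qquad\|K_y^j\|_{\rm tr}\le h^{-C}e^{-c\varrho_{y,j}^2/h},\quad j\ge1.$$
The symbol of $K_y^j$ is at most $h^{-C}e^{C_2\varrho_{y,j}/h-|x|^2}$ in $T_{W'}$.

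Consider the entire family
$$Q(\zeta)=\sum_{y\in Y}t_y\sum_je^{-\zeta\varrho_{y,j}/h}K_y^j,\qquad Q(0)=Q,$$
and recall that $|t_y|=e^{-\theta\varrho_{y,0}/2h}$. Let $c_1=\min(c,1/4)$. Since $\varrho_{y,j}\ge\theta$, we have on the line $\mathrm{Re}\,\zeta=-c_1\theta$
$$\|Q(\zeta)\|_{\rm tr}\le h^{-C}e^{-\theta^2/4h}.$$
On that line, Lemma 1.1 gives $(2\pi h)^n\log|\det(P+Q(\zeta))|\le I(\Phi)+o(1)$. On the line $\mathrm{Re}\,\zeta=C_2$, the symbol of $Q(\zeta)$ is at most $e^{-\theta^2/4h-|x|^2}$ in $T_{W'}$.

Apply the three lines theorem to $\det(P+Q(\zeta))$, which is bounded between the two lines. At $\zeta=0$, the right-hand line has the weight $c_1\theta/(C_2+c_1\theta)$. By (6.4), there is a point on that line where
$$(2\pi h)^n\log|\det(P+Q(\zeta))|\ge I(\Phi)-6\epsilon\,\frac{C_2+c_1}{c_1}-o(1).$$
Since $c_1$ and $C_2$ are independent of $\epsilon$, this proves (c), with $s=\theta^2/4$. #

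## 7. End of the proofs.

**Proof of Theorem 0.2.** Clearly (b) implies (a), and we have shown that (a) implies (c). By Theorem 0.1, a critical weight satisfies (a). The estimate (1.4) holds for every Bargmann transform, and the determinant does not depend on the transform. Hence (d) implies (b).

Assume (c), and put $\mathcal D_h=D_h(p+q_h+\delta_hq_\omega)$. The function $t\mapsto D_h(p+q_h+t\delta_hq_\omega)$ is subharmonic, and the law of $q_\omega$ is invariant under multiplication by $e^{i\alpha}$. So
$$\mathbf E\,\mathcal D_h\ge D_h(p+q_h)\ge I(\Phi)-\epsilon-o(1).$$
Lemma 1.1 and $\mathbf E\|q_\omega\|_\nu<\infty$ give $\mathbf E(\mathcal D_h-I(\Phi))_+\to0$. Consequently
$$\limsup_{h\to0}\mathbf E|\mathcal D_h-I(\Phi)|\le\epsilon.$$

Since $h\log\delta_h\to0$, we have $\|q_h/\delta_h\|_{\mathcal A}\to0$. The total variation distance between the Gaussian laws of $q_\omega$ and $q_\omega+q_h/\delta_h$ therefore tends to $0$. For every $\eta>0$ we obtain
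$$\limsup_{h\to0}\mathbf P\big(|D_h(p+\delta_hq_\omega)-I(\Phi)|>\eta\big)\le\epsilon/\eta.$$
As $\epsilon$ is arbitrary, (d) follows. #

**Proof of Corollary 0.3.** Put $u_h(z)=D_h(p_z+\delta_hq_\omega/(1-z))$. For almost every $\omega$, these functions are subharmonic in $\mathbf C\setminus\{1\}$ and locally uniformly bounded from above. Moreover $\Delta u_h=2\pi\mathfrak n_h$.

(i) By Theorem 0.2, $u_h(z)\to J(z)$ in probability for almost every $z\in\Omega$. Every sequence $h\to0$ thus has a subsequence along which the convergence holds for almost all $(\omega,z)$. For subharmonic functions that are locally bounded from above, this implies convergence in $L^1_{\rm loc}(\Omega)$. It remains to apply $\Delta$.

(ii) If $\{p,\bar p\}\equiv0$, formula (8.11) and Proposition 4.4 of [MeSj1] show that $\Phi_0$ is critical for every $p_z$. Then $J(z)=I(\Phi_0,p_z)$, whose Laplacian is $2\pi(p_{\Phi_0})_*\mu_{\Phi_0}$.

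Conversely, assume the Weyl law. For large $|z|$, the symbol $p_z$ has no zeros, so $\Phi_0$ is critical and the proof of (i) applies there. Along a subsequence, and for a suitable $\omega$, $u_h$ therefore converges in $L^1_{\rm loc}(\mathbf C\setminus\{1\})$ to a function $u$ such that $u-I(\Phi_0,p_z)$ is harmonic and vanishes for large $|z|$. Hence $u=I(\Phi_0,p_z)$.

By (1.4), for every weight $\Psi$ we have $I(\Phi_0,p_z)\le I(\Psi,p_z)$ for almost all $z$. Both sides are subharmonic, so this holds for all $z\neq1$.

Suppose that $\{p,\bar p\}$ is non-zero at some point. Then $p_{\Phi_0}$ is a submersion near that point. By Sard's theorem, it has a regular value $z\ne1$ whose level set contains a point where the bracket is non-zero. By formula (8.16) of [MeSj1], $I(\cdot,p_z)$ then has a non-zero derivative at $\Phi_0$. This contradicts minimality. #
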